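\documentclass{amsart}

\usepackage[letterpaper,hmargin=1.3in,vmargin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rep}{\mathbf{rep}}
\newcommand{\repH}{\mathbf{rep}_{H_0}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ver}{\mathsf{ver}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\PSPACE}{\textup{\textsf{PSPACE}}}
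\newcommand{\NP}{\textup{\textsf{NP}}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\rad}{rad}

\title[Summands of zero-dimensional persistent homology]{Recognizing the summands of zero-dimensional persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Applying homology in degree zero to a diagram of spaces indexed by a poset gives a linear representation of the poset.
The direct summands of these representations have been described for rooted trees and a few other shapes, while for a general poset only an exponential-time test was available.
We characterize them for all posets: over a finite field of characteristic $p$, a representation $M$ is such a summand exactly when the canonical map from its $p$th divided power to its Frobenius twist splits.
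For finite posets, the characterization extends to all fields of positive characteristic.
For each fixed $p$ it gives a polynomial-time test.
We then show that the role of the characteristic is essential.
Already for two-parameter persistence, the problem is \PSPACE-complete when $p$ is part of the input, and \PSPACE-hard over the rationals.
Finally, over every finite field, it is \NP-complete to decide whether a two-parameter module is itself a zero-dimensional persistent homology, rather than a summand of one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $P$ be a poset and $\kk$ a field.
As in \cite{BBS}, we write $\repH(P) \subseteq \rep(P)$ for the representations isomorphic to $H_0(X;\kk)$, where $X$ is a $P$-indexed diagram of spaces with finitely many path components.
We write $\add(\repH(P))$ for the category of their direct summands.
This paper is about determining which representations belong to $\add(\repH(P))$.

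We first recall where the question comes from.
Precise statements are in the next subsection, and Table~\ref{table:complexity} summarizes their algorithmic content.

\subsubsection*{Clustering with several parameters}
A clustering method that depends on both a scale and a density threshold produces a diagram of finite sets indexed by a grid \cite{CM}.
To extract features, one linearizes the diagram and decomposes the result into indecomposables.
With a single parameter, the features are the bars of a barcode.
With two parameters, grids are almost always of wild representation type, and Bauer, Botnan, Oppermann, and Steen proved that this remains so if the maps in the scale direction are required to be surjective \cite{BBOS1}.
They left open which indecomposables actually occur in clustering \cite[Section~1.1]{BBOS1}.

\subsubsection*{Known descriptions of the summands}
The objects of $\repH(P)$ are the representations with a basis that is carried into itself by the structure morphisms \cite{BBP}.
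This property does not pass to summands.
Bindua, Br\"ustle, and Scoccola \cite{BBS} described the summands when $P$ is a rooted tree poset: there are finitely many indecomposable ones, namely the reduced representations of Kinser \cite{Kinser}.

The general problem is Question~1.1 of \cite{BBOS2} for grids, and Question~1.2 there for small categories.
That paper treats several families of quivers, and shows that the answer is sensitive to the field.
For instance, a certain representation of the $3 \times 3$ grid built from a unipotent Jordan block of size $m$ is a summand of $H_0$ in characteristic $p$ only if $m$ is a power of $p$.
It also gives a test over finite fields, which linearizes the set of all vectors of the representation and so takes time exponential in the dimension.

\subsubsection*{Products on cohomology}
Our starting point is the cup product.
The cohomology $H^0(X;\FF_p)$ is an algebra of functions, and its elements satisfy $w^p = w$.
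A direct summand $W$ is usually not a subalgebra.
Still, one can multiply $p$ elements of $W$ and project the result back to $W$.
This gives a symmetric $p$-linear operation $\mu$ that commutes with the structure morphisms and satisfies
\begin{equation}\label{eq:fermat}
    \mu(w,\dots,w) = w .
\end{equation}
Associativity is lost, and what remains is a system of linear equations in $\mu$.
We prove that every representation carrying such an operation is a summand of $H^0$.

\subsection{Contributions}
Let $\kk$ have characteristic $p>0$, and let $M$ be a representation of a small category $C$, such as a poset or the path category of a quiver.
Let $\Gamma^p M \subseteq M^{\otimes p}$ be the subrepresentation of symmetric tensors.
Let $M^{(1)}$ be the Frobenius twist of $M$, obtained by raising all matrix entries to the power $p$.
Taking the diagonal of a tensor defines a morphism $\ver : \Gamma^p M \to M^{(1)}$, and we call $M$ \emph{Frobenius split} if this morphism has a section (Definition~\ref{def:split}).
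Over $\FF_2$, a section assigns to each vector a symmetric matrix having that vector as its diagonal, linearly and compatibly with the structure morphisms.

The first result characterizes the summands of $H_0$ in positive characteristic.

\begin{theoremx}\label{thm:A}
    Let $\kk$ be a field of characteristic $p>0$, let $C$ be a small category, and let $M \in \rep(C)$.
    \begin{enumerate}
        \item If $\kk$ is finite, then $M \in \add(\repH(C))$ if and only if $M$ is Frobenius split.
        \item If $C$ has finitely many objects, then $M \in \add(\repH(C))$ if and only if $M$ is Frobenius split and defined over a finite subfield of $\kk$.
    \end{enumerate}
\end{theoremx}

The second result is a polynomial-time test, for any number of parameters.

\begin{theoremx}\label{thm:B}
    Fix a prime $p$.
    Let $\kk$ be a finite field of characteristic $p$, and let $P$ be a poset.
    Given a presentation of $M \in \rep(P)$ with $N$ generators and relations in total, Algorithm~\ref{alg} decides whether $M \in \add(\repH(P))$ using $O(N^{3p+3})$ field operations and comparisons in $P$.
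    If $M$ is given by matrices of size at most $m \times m$ on a Hasse diagram with $n$ vertices and edges in total, then $O(n^3 m^{3p+3})$ operations suffice.
\end{theoremx}

The previous bound for matrix input was $O(n^3 m^3 |\kk|^{3m})$ \cite{BBOS2}.
Our test does not construct a filtration, and no polynomial-time test could: the smallest one may have exponentially many components (Example~\ref{ex:large}).

The third result shows that Theorem~\ref{thm:B} is close to the limit of what is possible.
By a \emph{two-parameter module} we mean a representation of a grid $P = \{0<\dots<r\}^2$, given by matrices, with $r$ part of the input.

\begin{theoremx}\label{thm:C}
    For two-parameter modules $M$, the following hold.
    \begin{enumerate}
        \item Over $\QQ$, deciding whether $M \in \add(\repH(P))$ is \PSPACE-hard.
        \item Over $\FF_p$, with $p$ part of the input, deciding whether $M \in \add(\repH(P))$ is \PSPACE-complete. It is hard even if $p$ is written in unary.
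        \item Over any fixed finite field, deciding whether $M \in \repH(P)$ is \NP-complete.
    \end{enumerate}
\end{theoremx}

So, unless $\mathsf{P} = \PSPACE$, the exponent in Theorem~\ref{thm:B} cannot be made uniform in $p$, and there is no efficient criterion in characteristic zero.
We do not give a characterization in characteristic zero; there we prove only the lower bound.
Part (3) reverses the apparent order of difficulty between $\repH(P)$ and its additive closure.
The former is easier to describe, but it is the latter that can be recognized efficiently.

Finally, we answer the question from \cite{BBOS1} over finite fields.

\begin{corollaryx}\label{cor:D}
    Let $\kk$ be finite.
    A representation of a finite two-dimensional grid is a summand of $H_0$ of the function-Rips bifiltration of some finite metric space, at some choice of scales, if and only if it is Frobenius split and its structure morphisms in the scale direction are surjective.
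\end{corollaryx}

\begin{table}
    \centering
    \begin{tabular}{@{}llll@{}}
        \toprule
        Class to recognize & Field & Complexity & \\
        \midrule
        $\add(\repH(P))$ & fixed finite field & polynomial time & Thm.~\ref{thm:B} \\
        $\add(\repH(P))$ & $\FF_p$, with $p$ in the input & \PSPACE-complete & Thm.~\ref{thm:C}(2) \\
        $\add(\repH(P))$ & $\QQ$ & \PSPACE-hard & Thm.~\ref{thm:C}(1) \\
        $\repH(P)$ & fixed finite field & \NP-complete & Thm.~\ref{thm:C}(3) \\
        \bottomrule
    \end{tabular}
    \medskip
    \caption{Recognition problems for two-parameter modules.}
    \label{table:complexity}
\end{table}

\subsection{Other related work}
Lemmas~\ref{lem:counit} and~\ref{lem:kan}, on the counit and on Kan extensions, are essentially from \cite{BBOS2}, as is the use of a unipotent Jordan block as an obstruction.

The name ``Frobenius split'' is borrowed from Mehta and Ramanathan \cite{MR}.
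In their setting, too, one splitting of Frobenius yields splittings of all its iterates.
Functions on a finite vector space are related to symmetric powers and Frobenius maps by Kuhn's embedding theorem in generic representation theory \cite{Kuhn}, which suggested Theorem~\ref{thm:A}.
Our proof is independent of that theorem.
It uses a sum over trees, of the kind found in the formal inversion of polynomial maps \cite{BCW}.

When $C$ is a finite group, the summands of linearized $C$-sets are the $p$-permutation modules \cite{Broue}.
Their classical theory rests on Sylow subgroups and is not available for posets.
We do not pursue the case of groups here.

\section{Background}

A \emph{representation} $M$ of a small category $C$ is a functor from $C$ to finite dimensional $\kk$-vector spaces.
We write $M_x$ for its value at an object and $M_\alpha$ for its value at a morphism.
We say that $M$ is \emph{defined over} a subfield $F \subseteq \kk$ if $M \cong \kk \otimes_F M'$ for a representation $M'$ over $F$.

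\subsection{Linearization}
For a set $X$, let $\kk[X]$ be the vector space with basis $\{[u] : u \in X\}$.
A function $\varphi$ induces a linear map $\varphi_*$ between these spaces.
We use the same notation for set-valued functors.
Since $H_0 = \kk[\pi_0]$, and finite sets are discrete spaces, $\repH(C)$ consists of the representations isomorphic to $\kk[X]$ for a functor $X$ from $C$ to finite sets \cite[Section~3]{BBS}.

Any representation $M$ is also a set-valued functor.
The \emph{counit} is the morphism $\varepsilon : \kk[M] \to M$ given by $[v] \mapsto v$.

\begin{lemma}[{cf.~\cite{BBOS2}}]\label{lem:counit}
    Let $M \in \rep(C)$ be a summand of $\kk[X]$, where $X$ takes values in sets that may be infinite.
    \begin{enumerate}
        \item There is a natural map $r : X \to M$ such that the counit has a section with image in $\kk[r(X)]$.
        \item If $C$ is a finite poset, then $M \in \add(\repH(C))$.
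    \end{enumerate}
    In particular, if $\kk$ is finite, then $M \in \add(\repH(C))$ if and only if the counit of $M$ has a section.
\end{lemma}
\begin{proof}
    Let $i : M \to \kk[X]$ and $\rho : \kk[X] \to M$ satisfy $\rho i = \id$, and put $r(u) = \rho([u])$.
    Then $\rho = \varepsilon r_*$, so $r_* i$ is a section of $\varepsilon$.
    For (2), the image of $i$ involves finitely many elements of $X$.
    They generate a subfunctor $X'$ with finite values, and $M$ is a summand of $\kk[X']$.
    For the last claim, note that the sets $M_x$ are finite when $\kk$ is.
\end{proof}

\subsection{Extending from a subposet}
Let $H$ be a subset of a finite poset $P$, with the induced order.
The left Kan extension of $M \in \rep(H)$ is given by $(\Lan M)_x = \operatorname{colim}_{h \in H,\, h \le x} M_h$.
It can be computed in polynomial time by Gaussian elimination.

\begin{lemma}[{cf.~\cite{BBOS2}}]\label{lem:kan}
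    We have $M \in \repH(H)$ if and only if $\Lan M \in \repH(P)$, and likewise for the additive closures.
\end{lemma}
\begin{proof}
    Both $\Lan$ and restriction to $H$ are additive.
    Both commute with linearization, the former because $\kk[-]$ preserves colimits.
    Finally, the restriction of $\Lan M$ to $H$ is $M$.
\end{proof}

\subsection{Frobenius split representations}
Let $\kk$ have characteristic $p>0$.
For a vector space $V$, let $\Gamma^p V \subseteq V^{\otimes p}$ be the subspace of tensors fixed by all permutations of the factors.
Let $V^{(1)}$ be the extension of scalars of $V$ along the Frobenius homomorphism $\kk \to \kk$, and put $v^{(1)} = 1 \otimes v$, so that $(\lambda v)^{(1)} = \lambda^p v^{(1)}$.
Given a basis $(e_i)$ of $V$, define the \emph{Verschiebung}
\[
    \ver : \Gamma^p V \to V^{(1)}, \qquad
    \sum t_{i_1 \dots i_p}\, e_{i_1} \otimes \dots \otimes e_{i_p} \;\longmapsto\; \sum_i t_{i \dots i}\, e_i^{(1)} .
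\]
A non-constant tuple $(i_1,\dots,i_p)$ has a number of rearrangements divisible by $p$.
Hence, for every linear form $w$ and every $t \in \Gamma^p V$,
\begin{equation}\label{eq:diagonal}
    w^{\otimes p}(t) = \sum_i t_{i \dots i}\, w(e_i)^p = w^{(1)}(\ver(t)).
\end{equation}
This identity determines $\ver$, so $\ver$ is independent of the basis and natural in $V$.

\begin{definition}\label{def:split}
    A representation $M \in \rep(C)$ is \emph{Frobenius split} if $\ver : \Gamma^p M \to M^{(1)}$ has a section in $\rep(C)$.
\end{definition}

\begin{lemma}\label{lem:closure}
    Let $M, N \in \rep(C)$.
    \begin{enumerate}
        \item Every object of $\repH(C)$ is Frobenius split.
        \item The sum $M \oplus N$ is Frobenius split if and only if $M$ and $N$ are.
        \item For any homomorphism of fields $\kk \to K$, the representation $K \otimes_\kk M$ is Frobenius split if and only if $M$ is.
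    \end{enumerate}
\end{lemma}
\begin{proof}
    For $\kk[X]$, the assignment $[u]^{(1)} \mapsto [u]^{\otimes p}$ is a section.
    For (2), let $i_M, i_N$ and $r_M, r_N$ be the inclusions and projections.
    A section $\delta$ for $M \oplus N$ gives the section $\Gamma^p(r_M)\, \delta\, i_M^{(1)}$ for $M$.
    Sections $\delta_M$ and $\delta_N$ give the section $\Gamma^p(i_M)\, \delta_M\, r_M^{(1)} + \Gamma^p(i_N)\, \delta_N\, r_N^{(1)}$ for $M \oplus N$.

    For (3), the descriptions in a basis show that $\Gamma^p$, the twist, and $\ver$ commute with extension of scalars.
    So a section over $\kk$ extends to $K$.
    Conversely, choose a $\kk$-linear map $\lambda : K \to \kk$ with $\lambda(1) = 1$.
    Restricting a section over $K$ to $1 \otimes M^{(1)}$ and composing with $\lambda \otimes \id$ gives a section over $\kk$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

In the first two subsections $\kk = \FF_p$.
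We show that an operation satisfying \eqref{eq:fermat} determines a canonical way of turning arbitrary functions on a vector space into linear ones.

\subsection{Dendrograms}

\begin{definition}
    A \emph{dendrogram} on a finite non-empty set $I$ is a collection $T$ of non-empty subsets of $I$ such that:
    \begin{itemize}
        \item $T$ contains $I$ and all singletons;
        \item any two members of $T$ are nested or disjoint;
        \item every member $A$ that is not a singleton has exactly $p$ \emph{children}, that is, maximal members of $T$ properly contained in $A$.
    \end{itemize}
\end{definition}

The children of $A$ partition $A$.
Thus a dendrogram is a rooted tree with leaves labeled by $I$, in which every other vertex has $p$ unordered predecessors.
Permutations of $I$ act on the set of dendrograms on $I$, which may be empty.

\begin{lemma}\label{lem:fixed}
    Let $B \subseteq I$ have $p$ elements, and let $\sigma$ permute $B$ cyclically and fix $I \setminus B$ pointwise.
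    A dendrogram $T$ on $I$ is fixed by $\sigma$ if and only if $B \in T$.
\end{lemma}
\begin{proof}
    Suppose that $B \in T$.
    The children of $B$ are singletons, and every other member contains $B$ or is disjoint from it.
    So $\sigma T = T$.

    Conversely, suppose that $\sigma T = T$, and let $A$ be the smallest member containing $B$.
    Then $\sigma A = A$, so $\sigma$ permutes the $p$ children of $A$.
    A child meeting $B$ is not fixed, since it would otherwise contain $B$.
    As $\sigma$ has prime order $p$, it follows that no child is fixed.
    But a child containing an element of $I \setminus B$ meets its own image, and so is fixed.
    Therefore $A = B$.
\end{proof}

\subsection{The retraction}
A \emph{Frobenius product} on an $\FF_p$-vector space $W$ is a symmetric $p$-linear map $\mu : W^p \to W$ satisfying \eqref{eq:fermat} for all $w \in W$.
For a finite dimensional space $V$, let $\Fun(V)$ be the space of all functions $V \to \FF_p$.
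It contains the dual space $V^*$.

\begin{proposition}\label{prop:retraction}
    A Frobenius product $\mu$ on $V^*$ determines a linear map $\pi_\mu : \Fun(V) \to V^*$ that is the identity on $V^*$.
    If $\alpha : V' \to V$ is linear and $\alpha^* : V^* \to V'^*$ is compatible with Frobenius products $\mu$ and $\mu'$, then $\pi_{\mu'}(f \circ \alpha) = \pi_\mu(f) \circ \alpha$ for all $f \in \Fun(V)$.
\end{proposition}
\begin{proof}
    Put $W = V^*$.
    Let $(w_i)_{i \in I}$ be a family in $W$ and let $T$ be a dendrogram on $I$.
    Give the singleton $\{i\}$ the value $w_i$, and give every other member of $T$ the value obtained by applying $\mu$ to the values of its children.
    Let $\mu_T((w_i))$ be the value of $I$.
    This is well defined because $\mu$ is symmetric, and it is multilinear in $(w_i)$.
    The sum of $\mu_T$ over all dendrograms on $I$ is moreover symmetric.
    So there is a linear map $\pi : \Sym(W) \to W$ with $\pi(1) = 0$ and
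    \[
        \pi\Big(\prod_{i \in I} w_i\Big) = \sum_{T \text{ dendrogram on } I} \mu_T\big((w_i)\big).
    \]
    It is the identity on $W$.

    We claim that $\pi(w^p h) = \pi(w h)$ for all $w \in W$ and $h \in \Sym(W)$.
    We may assume that $h = \prod_{j \in J} w_j$, where $J$ may be empty.
    Let $I = J \sqcup B$ with $|B| = p$, put $w_b = w$ for $b \in B$, and let $\sigma$ be as in Lemma~\ref{lem:fixed}.
    The family $(w_i)_{i \in I}$ is invariant under $\sigma$, so $\mu_T((w_i))$ is constant on each $\sigma$-orbit of dendrograms.
    Orbits of size $p$ thus contribute zero to $\pi(w^p h)$.
    By Lemma~\ref{lem:fixed}, the remaining dendrograms are those containing $B$.
    Collapsing $B$ to a point puts them in bijection with the dendrograms on $J \sqcup \{\ast\}$.
    The value of $B$ is $\mu(w,\dots,w) = w$, so their contributions add up to $\pi(wh)$.
    This proves the claim.

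    Every function on $V$ is a polynomial, and the kernel of $\Sym(W) \to \Fun(V)$ is the ideal generated by the elements $w^p - w$.
    By the claim, $\pi$ vanishes on this ideal, and so it induces the required map $\pi_\mu$.
    If $\alpha^*$ is compatible with the products, then it is compatible with each $\mu_T$, which gives the second statement.
\end{proof}

\subsection{From the retraction to a summand}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
    Objects of $\add(\repH(C))$ are Frobenius split by Lemma~\ref{lem:closure}(1,2).
    For the converse, let $\delta$ be a section of $\ver$ for $M$.

    Assume first that $\kk = \FF_p$, so that $M^{(1)} = M$.
    For each object $x$, define a symmetric $p$-linear operation on $M_x^*$ by
    \[
        \mu_x(w_1,\dots,w_p) = (w_1 \otimes \dots \otimes w_p) \circ \delta_x .
    \]
    It is a Frobenius product by \eqref{eq:diagonal}.
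    Since $\delta$ is natural, the maps $M_\alpha^*$ are compatible with these products.
    Proposition~\ref{prop:retraction} then gives retractions of the inclusions $M_x^* \subseteq \Fun(M_x)$ that are natural in $x$.
    These inclusions are dual to the counit $\FF_p[M] \to M$.
    So the counit has a section, and $M$ is a summand of $\FF_p[M]$.

    Now let $\kk$ be any finite field, and let $M_0$ be $M$ regarded as a representation over $\FF_p$.
    Then $\kk \otimes_{\FF_p} M_0$ is the direct sum of the extensions of scalars of $M$ along the automorphisms of $\kk$, one of which is $M$.
    By Lemma~\ref{lem:closure}(2,3), this sum is Frobenius split, and hence so is $M_0$.
    By the first case, $M_0$ is a summand of $\FF_p[M_0]$.
    Therefore $\kk \otimes_{\FF_p} M_0$, and with it $M$, is a summand of $\kk[M_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
    Suppose that $M = \kk \otimes_F M'$ is Frobenius split, with $F$ finite.
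    Then $M'$ is Frobenius split by Lemma~\ref{lem:closure}(3).
    By part (1), $M'$ is a summand of some $F[X]$ with $X$ finite-valued, so $M$ is a summand of $\kk[X]$.

    Conversely, let $M$ be a summand of $\kk[X]$ with $X$ finite-valued.
    It is Frobenius split by Lemma~\ref{lem:closure}.
    Since $C$ has finitely many objects, we can choose a finite subfield $F \subseteq \kk$ for which $F[X]$ has the largest number of indecomposable summands.
    Let $N$ be one of them, and let $A = \End(N)$.
    The residue ring $A/\rad A$ is a finite division ring, and so it has the form $F[t]/(g)$ with $g$ monic, irreducible, and separable.

    If $g$ had a non-trivial factorization over $\kk$, it would have one over a finite subfield $F' \supseteq F$.
    Since idempotents lift modulo nilpotent ideals, $\End(F' \otimes_F N) = F' \otimes_F A$ would contain a non-trivial idempotent, contradicting the choice of $F$.
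    So $g$ is irreducible over $\kk$, the ring $\kk \otimes_F A$ is local, and $\kk \otimes_F N$ is indecomposable.
    By the Krull--Schmidt theorem, $M$ is a direct sum of representations of this form, and is thus defined over $F$.
\end{proof}

\section{Algorithm}

Let $P$ be a poset.
A \emph{presentation} of $M \in \rep(P)$ consists of generators $g_i \in M_{x_i}$, degrees $y_j \in P$, and scalars $c_{ij}$, with $c_{ij} = 0$ unless $x_i \le y_j$.
It exhibits $M$ as the quotient of the free representation on the $g_i$ by the relations $\sum_i c_{ij} M_{x_i \le y_j}(g_i) = 0$.

\begin{algorithm}[ht]
    \caption{Recognize a summand of zero-dimensional homology}
    \label{alg}
    \DontPrintSemicolon
    \SetKwInput{Input}{Input}
    \SetKwInput{Output}{Output}
    \Input{A presentation $(x_i, y_j, c_{ij})$ of $M \in \rep(P)$ over a finite field of characteristic $p$.}
    \Output{Whether $M \in \add(\repH(P))$.}
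    compute bases of the spaces $M_{x_i}$ and $M_{y_j}$, and the maps $M_{x_i \le y_j}$ with $c_{ij} \ne 0$\;
    \For{each generator $g_i$}{
        introduce an unknown $t_i \in \Gamma^p M_{x_i}$ and the equation $\ver(t_i) = g_i^{(1)}$\;
    }
    \For{each relation $j$}{
        introduce the equation $\sum_i c_{ij}^p \, (M_{x_i \le y_j})^{\otimes p}(t_i) = 0$ in $\Gamma^p M_{y_j}$\;
    }
    \Return whether this linear system has a solution\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
    \emph{Correctness.}
    Extension of scalars is exact, so $M^{(1)}$ is presented by the generators $g_i^{(1)}$ and the scalars $c_{ij}^p$.
    Thus a morphism $M^{(1)} \to \Gamma^p M$ is the same as a family $(t_i)$ satisfying the equations in line 5.
    It is a section of $\ver$ exactly when the equations in line 3 hold.
    Now apply Theorem~\ref{thm:A}(1).

    \smallskip
    \noindent\emph{Complexity.}
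    For each of the $N$ degrees, Gaussian elimination selects a basis among the available generators and expresses the others in that basis.
    The structure morphisms can be read off from these expressions, so line 1 takes $O(N^4)$ operations.
    Let $m \le N$ bound the dimensions of the spaces found.
    Since $\dim \Gamma^p(\kk^m) \le m^p$, the system has $O(Nm^p)$ scalar unknowns and equations.
    It is built in $O(N^2 m^{2p})$ operations and solved in $O(N^3 m^{3p})$, which gives the first bound.

    If $M$ is given by matrices, take all basis vectors as generators, with one relation for each edge of the Hasse diagram and each basis vector at its source.
    Then $N \le nm$ and line 1 is not needed, which gives the second bound.
\end{proof}

\section{Proofs of Theorem~\ref{thm:C}(1) and Theorem~\ref{thm:C}(2)}

Let $G$ be a finite simple graph with vertex set $V$.
A \emph{slide} changes an independent set $S \subseteq V$ into another independent set by replacing one vertex of $S$ with a neighbor.
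Slides are reversible.
Given independent sets $A$ and $B$ of the same size $n \ge 1$, it is \PSPACE-complete to decide whether they are connected by a sequence of slides \cite{HD,KMM}.

For an edge $e = \{a,b\}$, let $D_e$ consist of $a$, $b$, and the vertices adjacent to neither.
Let $\tau_e$ be the transposition of $a$ and $b$.
If $S \subseteq D_e$ is independent, then $\tau_e S$ is either $S$ or the result of a slide along $e$.
Conversely, every slide along $e$ has the form $S \mapsto \tau_e S$ with $S \subseteq D_e$.

\subsection{The representation associated to a sliding problem}
Let $\Lambda = \ZZ b_1 \oplus \ZZ b_2$, and define $\theta : \Lambda \to \Lambda$ by $\theta(b_1) = b_1$ and $\theta(b_2) = b_1 + b_2$.
For $v \in V$, let $\iota_v : \Lambda \to \Lambda^V$ be the inclusion of the coordinate $v$.
For $S \subseteq V$, let $\Sigma_S : \Lambda^V \to \Lambda$ be the sum of the coordinates in $S$.
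Let $\pr_e : \Lambda^V \to \Lambda^{D_e}$ be the projection, and let $\tau_e$ act on $\Lambda^{D_e}$ by exchanging two coordinates.

Let $H$ be the poset with minimal elements $c_1, c_2$ and maximal elements $o$, $z$, and the edges $e$ of $G$, where each minimal element lies below each maximal one.
Define a functor $L$ from $H$ to abelian groups by $L_{c_1} = L_{c_2} = \Lambda^V$ and
\[
    \begin{array}{c|ccc}
        x & o & e & z \\ \hline
        L_x & \Lambda^V & \Lambda^{D_e} & \Lambda \\
        L_{c_1 \le x} & \id & \pr_e & \Sigma_A \\
        L_{c_2 \le x} & \id & \tau_e \pr_e & \theta \Sigma_B
    \end{array}
\]
Put $M = \kk \otimes L$ and $U = \kk \otimes \Lambda$.
We keep the same names for the maps after tensoring with $\kk$.

\begin{proposition}\label{prop:sliding}
    Suppose that the characteristic of $\kk$ is zero or larger than $\max(n,2)$.
    Then $M \in \add(\repH(H))$ if and only if $A$ and $B$ are not connected by slides.
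\end{proposition}
\begin{proof}
    \emph{Suppose that $A$ and $B$ are connected}, and that $M \in \add(\repH(H))$.
    By Lemma~\ref{lem:counit}, the counit has a section $s : M \to \kk[M]$.
    Naturality gives $s_{c_1} = s_o = s_{c_2}$, and we call this map $s_c$.
    Say that an independent set $S$ is \emph{good} if $(\Sigma_S)_* s_c = s_z \Sigma_S$.
    The set $A$ is good, by naturality for $c_1 \le z$.

    Let $S \subseteq D_e$ be good, and write $\Sigma_S = \Sigma' \pr_e$, so that $\Sigma_{\tau_e S} = \Sigma' \tau_e \pr_e$.
    We have $\Sigma'_* s_e \pr_e = (\Sigma_S)_* s_c = s_z \Sigma' \pr_e$.
    As $\pr_e$ is surjective, $\Sigma'_* s_e = s_z \Sigma'$.
    Naturality for $c_2 \le e$ then gives
    \[
        (\Sigma_{\tau_e S})_* s_c = \Sigma'_* s_e \tau_e \pr_e = s_z \Sigma' \tau_e \pr_e = s_z \Sigma_{\tau_e S}.
    \]
    So slides preserve goodness, and $B$ is good.
    Naturality for $c_2 \le z$ now reads $\theta_* s_z \Sigma_B = s_z \theta \Sigma_B$.
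    Hence $s_z : U \to \kk[U]$ commutes with $\theta$, and its image is killed by $(\theta_* - 1)^2$.

    Decompose $\kk[U]$ according to the orbits of $\theta$ on the set $U$.
    The fixed points form the line $\kk b_1$.
    In characteristic zero the other orbits are infinite, and $(\theta_* - 1)^2$ is injective on their span.
    In characteristic $p \ge 3$, each of them spans a copy of $\kk[\theta]/(\theta - 1)^p$, where the kernel of $(\theta - 1)^2$ lies in the image of $\theta - 1$.
    In both cases,
    \[
        U = \varepsilon s_z(U) \subseteq \kk b_1 + (\theta - 1)U = \kk b_1,
    \]
    a contradiction.

    \smallskip
    \emph{Suppose now that $A$ and $B$ are not connected.}
    Regard $L$ as a set-valued functor, so that each $\kk[L_x]$ is a commutative group algebra and the structure morphisms are ring homomorphisms.
    By Lemma~\ref{lem:counit}(2), it is enough to find a section of the morphism $\eta : \kk[L] \to M$ given by $[\ell] \mapsto 1 \otimes \ell$.
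    Note that $\eta_x$ vanishes on the square of the augmentation ideal of $\kk[L_x]$.

    Put $y_i = [b_i] - 1 \in \kk[\Lambda]$, and let $\mm = (y_1,y_2)$ be the augmentation ideal.
    Since $n!$ is invertible, the truncated logarithm
    \[
        \log_n(1+y) = \sum_{j=1}^n (-1)^{j-1} y^j / j \qquad (y \in \mm)
    \]
    is defined, and it turns products into sums modulo $\mm^{n+1}$.
    Let $g : U \to \mm$ be the linear map with $g(b_i) = \log_n [b_i]$.
    Then $g(\ell) \equiv \log_n[\ell]$ modulo $\mm^{n+1}$ for all $\ell \in \Lambda$, and so $\theta_*^{-1} g \theta - g$ takes values in $\mm^{n+1} = \mm^n \cdot \mm$.
    The binomial coefficients $\binom{n}{i}$ are invertible, so there are linear maps $h_0,\dots,h_n : U \to \mm$ with
    \begin{equation}\label{eq:defect}
        \theta_*^{-1} g \theta - g = \sum_{i=0}^n \binom{n}{i}\, y_1^i\, y_2^{n-i}\, h_i .
    \end{equation}

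    Let $\mathcal R$ be the collection of independent sets connected to $B$ by slides.
    Write $y_{v,i} = (\iota_v)_* y_i$, and define elements of $\kk[\Lambda^V]$ by
    \[
        \Pi_i = \sum_{S \in \mathcal R} \; \sum_{\substack{I \subseteq S \\ |I| = i}} \; \prod_{v \in I} y_{v,1} \prod_{v \in S \setminus I} y_{v,2} \qquad (0 \le i \le n).
    \]
    For $v \in V$ and $u \in U$, put
    \[
        s_c(\iota_v u) = (\iota_v)_* g(u) + \sum_{i=0}^n \Pi_i \cdot (\iota_v)_* h_i(u).
    \]
    Let $s_{c_1} = s_{c_2} = s_o = s_c$, let $s_z = g$, and let $s_e(\iota_v u) = (\pr_e)_* s_c(\iota_v u)$ for $v \in D_e$.
    Each $\Pi_i$ and each $(\iota_v)_* h_i(u)$ lies in the augmentation ideal, and $g(b_i) \equiv y_i$ modulo $\mm^2$.
    So $\eta s = \id$, and it remains to check that $s$ is natural.

    Consider an edge $e$.
    The homomorphism $(\pr_e)_*$ kills $(\iota_v)_* \mm$ for $v \notin D_e$, so $(\pr_e)_* s_c = s_e \pr_e$.
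    Moreover, $(\pr_e)_* \Pi_i$ is the part of the sum defining $\Pi_i$ indexed by the sets $S \in \mathcal R$ contained in $D_e$.
    These sets are permuted by $\tau_e$, so $(\pr_e)_* \Pi_i$ is invariant under $\tau_e$.
    Hence $s_e$ commutes with $\tau_e$, which gives naturality for $c_2 \le e$.

    Finally, consider $z$.
    For $S \subseteq V$ and $y \in \mm$, the homomorphism $(\Sigma_S)_*$ sends $(\iota_v)_* y$ to $y$ if $v \in S$, and to $0$ otherwise.
    All members of $\mathcal R$ have $n$ elements, $A \notin \mathcal R$, and $B \in \mathcal R$.
    Therefore
    \[
        (\Sigma_A)_* \Pi_i = 0 \qquad \text{and} \qquad (\Sigma_B)_* \Pi_i = \binom{n}{i}\, y_1^i\, y_2^{n-i}.
    \]
    The first equality gives $(\Sigma_A)_* s_c = g \Sigma_A$.
    The second, together with \eqref{eq:defect}, gives $(\Sigma_B)_* s_c = \theta_*^{-1} g \theta \Sigma_B$.
    These are the naturality conditions for $c_1 \le z$ and $c_2 \le z$.
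\end{proof}

\subsection{The reductions}

\begin{proof}[Proofs of Theorem~\ref{thm:C}(1) and Theorem~\ref{thm:C}(2)]
    Let $H$ have $r$ maximal elements.
    Embed it in $\{0<\dots<r\}^2$ by sending $c_1$ and $c_2$ to $(0,1)$ and $(1,0)$, and the maximal elements to the points $(j, r+1-j)$ with $1 \le j \le r$.
    Take $\kk = \QQ$, or take $\kk = \FF_p$ with $p$ the least prime larger than $\max(n,2)$, which is $O(n)$.
    The two-parameter module $\Lan M$ can be computed from $(G,A,B)$ in polynomial time.
    By Lemma~\ref{lem:kan} and Proposition~\ref{prop:sliding}, it is a summand of $H_0$ if and only if $A$ and $B$ are not connected.
    Since \PSPACE{} is closed under complements, both hardness statements follow.

    For the upper bound in (2), Lemma~\ref{lem:counit} reduces the problem to the solvability of a linear system over $\FF_p$, whose unknowns are the matrix entries of a section of the counit.
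    The system has size at most exponential in a polynomial of the input length, and each coefficient can be computed in polynomial time.
    Solvability is a comparison of two ranks.
    Ranks are computed by uniform arithmetic circuits of depth polylogarithmic in the size of the matrix \cite{Mulmuley}.
    We obtain uniform Boolean circuits of depth polynomial in the input length, and these can be evaluated in polynomial space \cite{Borodin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:C}(3)}

The problem is in \NP, since a basis carried into itself by the structure morphisms is a certificate.
For hardness we use positive one-in-three satisfiability, which is \NP-complete \cite[Problem LO4]{GJ}.
An instance is a non-empty list of \emph{clauses}, each a set of three variables.
A solution is a $0$-$1$ assignment giving the value $1$ to exactly one variable in each clause.

Let $Y$ consist of the variables and two further symbols $y$ and $z$.
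A \emph{test} is a tuple $(A,\alpha;B,\beta)$, where $A, B \subseteq Y$ are disjoint and non-empty and $\alpha,\beta \in \{0,1\}$.
A pair $(\lambda,\xi) \in \kk \times \kk^Y$ \emph{passes} the test if
\[
    \Big(\sum_{u \in A} \xi_u - \alpha\lambda,\; \sum_{u \in B} \xi_u - \beta\lambda\Big) \in \{(0,0),\,(1,0),\,(0,1)\}.
\]
To an instance we associate the following tests:
\begin{enumerate}
    \item[(i)] $(\{y\},1;\{z\},0)$ and $(\{y\},1;\{z\},1)$;
    \item[(ii)] $(K,1;\{y\},0)$, for each clause $K$;
    \item[(iii)] $(\{u\},0;\{u'\},0)$, for each two distinct variables $u,u'$ in a common clause.
\end{enumerate}

\begin{lemma}\label{lem:tests}
    The instance has a solution if and only if some $(\lambda,\xi)$ with $\lambda \ne 0$ passes all the tests.
\end{lemma}
\begin{proof}
    A solution, extended by $\lambda = \xi_y = \xi_z = 1$, passes all the tests.
    Conversely, let $(\lambda,\xi)$ pass them, with $\lambda \ne 0$.
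    If $\xi_y \ne \lambda$, then (i) forces $\xi_z = 0 = \xi_z - \lambda$, which is impossible.
    So $\xi_y = \lambda$.
    By (ii), $\xi_y \in \{0,1\}$, and hence $\lambda = \xi_y = 1$.
    Then (ii) gives $\sum_{u \in K} \xi_u = 1$ for every clause $K$.
    By (iii), these three values lie in $\{0,1\}$, and at most one of them is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
    Let $H$ be the poset with relations $a_u < c < b_j < t$, where $u \in Y \sqcup \{0\}$ and $j$ ranges over the tests.
    Define $M \in \rep(H)$ as follows.
    The space $M_c$ has a basis consisting of vectors $e_u$, for $u \in Y \sqcup \{0\}$, and one more vector $f$.
    The space $M_{a_u}$ is the line $\kk e_u \subseteq M_c$.
    For the test $j = (A,\alpha;B,\beta)$, the space $M_{b_j}$ has basis $d_0,d_1,d_2$, and $M_{c \le b_j}$ is given by
    \[
        e_u \mapsto
        \begin{cases}
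            d_1 & \text{if } u \in A,\\
            d_2 & \text{if } u \in B,\\
            d_0 & \text{otherwise,}
        \end{cases}
        \qquad\quad
        f \mapsto d_0 - \alpha(d_1 - d_0) - \beta(d_2 - d_0).
    \]
    Finally $M_t = \kk$, and all the vectors $e_u$, $f$, and $d_i$ map to $1 \in M_t$.

    The vectors of $M_c$ mapping to $1 \in M_t$ are those of the form
    \[
        v(\lambda,\xi) = e_0 + \lambda(f - e_0) + \sum_{u \in Y} \xi_u (e_u - e_0).
    \]
    Such a vector completes the $e_u$ to a basis if and only if $\lambda \ne 0$.
    Its image in $M_{b_j}$ lies in $\{d_0,d_1,d_2\}$ if and only if $(\lambda,\xi)$ passes the test $j$.
    So, if the instance has a solution, Lemma~\ref{lem:tests} provides a basis of $M$ carried into itself by the structure morphisms.

    Conversely, suppose that $M$ has such a basis.
    After multiplying all its vectors by one scalar, we may assume that the basis of $M_t$ is $\{1\}$.
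    Then the basis of $M_{a_u}$ is $\{e_u\}$, and that of $M_c$ consists of the $e_u$ and one vector $v(\lambda,\xi)$ with $\lambda \ne 0$.
    The basis of $M_{b_j}$ contains the images of the $e_u$, so it is $\{d_0,d_1,d_2\}$.
    Thus $(\lambda,\xi)$ passes all the tests, and the instance has a solution.

    It remains to embed $H$ in a grid.
    Let $q = |Y|$, and let $r \ge 2$ be the number of tests.
    Send the elements $a_u$ to the points $(i,q-i)$ with $0 \le i \le q$, and send $c$ to $(q,q)$.
    Send the elements $b_j$ to the points $(q+j,q+r+1-j)$ with $1 \le j \le r$, and send $t$ to $(q+r,q+r)$.
    Lemma~\ref{lem:kan} completes the reduction.
\end{proof}

\section{Summands arising from clustering}

Let $(Z,d)$ be a finite metric space with a function $\gamma : Z \to \{1,\dots,b\}$, and choose scales $r_1 < \dots < r_a$.
The \emph{function-Rips bifiltration} assigns to $(i,j)$ the graph $G_{i,j}$ with vertex set $\{z : \gamma(z) \le j\}$, in which two vertices are adjacent if their distance is at most $r_i$.
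Higher simplices play no role in degree zero.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
    The maps $H_0(G_{i,j}) \to H_0(G_{i+1,j})$ are surjective, and summands inherit this property.
    Together with Theorem~\ref{thm:A}, this shows that the conditions are necessary.

    Conversely, let $M$ satisfy them.
    By Theorem~\ref{thm:A} and Lemma~\ref{lem:counit}, $M$ is a summand of $\kk[M]$.
    So it suffices to realize the set-valued functor $M$ as $\pi_0(G)$.
    Let $Z = \bigsqcup_j M_{1,j}$, let $\gamma$ take the value $j$ on $M_{1,j}$, and put $r_i = 1 + i/(a+1)$.
    For distinct $z,z' \in Z$, let $j = \max(\gamma(z),\gamma(z'))$.
    Put $d(z,z') = r_i$, where $i$ is least such that $z$ and $z'$ have the same image in $M_{i,j}$, and put $d(z,z') = 2$ if there is no such $i$.
    All non-zero distances lie in $[1,2]$, so $d$ is a metric.

    Sending a vertex of $G_{i,j}$ to its image in $M_{i,j}$ defines a natural map $\pi_0(G_{i,j}) \to M_{i,j}$.
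    It is surjective because $M_{1,j} \to M_{i,j}$ is.
    It is injective because every vertex is equal or adjacent to its image in $M_{1,j}$, and two distinct elements of $M_{1,j}$ with the same image in $M_{i,j}$ are adjacent.
\end{proof}

\section{Examples}

By Lemma~\ref{lem:kan}, each of the following examples extends to a two-parameter module with the same behavior.

\begin{example}[Three lines in a plane]
    Let $P$ be the rooted tree poset with three leaves below the root.
    Let $M$ consist of $\FF_p^2$ and the lines spanned by $e_1$, $e_2$, and $e_1 + e_2$.
    On a line spanned by $v$, the only section of $\ver$ is $v \mapsto v^{\otimes p}$.
    Since $(e_1+e_2)^{\otimes p} \ne e_1^{\otimes p} + e_2^{\otimes p}$, the representation is not Frobenius split.
    This agrees with \cite{BBS}, where indecomposable summands are shown to have dimension at most one at the root.
\end{example}

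\begin{example}[An obstruction that rooted trees do not detect]
    Let $P$ have a minimum below seven incomparable elements.
    Let $M$ consist of $\FF_2^3$ and its seven quotients by lines.
    Every rooted tree inside $P$ is a chain, so all restrictions of $M$ to rooted trees are summands of $H_0$.

    A Frobenius splitting of $M$ would give a Frobenius product $\mu$ on $W = \FF_2^3$ preserving all seven planes.
    Let $\{i,j,l\} = \{1,2,3\}$.
    The vector $\mu(e_i,e_j)$ lies in the span of $e_i$ and $e_j$, and $\mu(e_i,e_j+e_l)$ lies in the span of $e_i$ and $e_j+e_l$.
    It follows that $\mu(e_i,e_j) = c_j e_i + c_i e_j$ for some $c_1,c_2,c_3 \in \FF_2$.
    The coordinates of $\mu(e_1+e_2,e_2+e_3)$ then add up to
    \[
        (c_1+c_2) + (c_1+c_3) + 1 + (c_2+c_3) = 1,
    \]
    although both arguments lie in the plane of vectors with coordinate sum zero.
    So $M \notin \add(\repH(P))$.
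\end{example}

\begin{example}[Summands that need exponentially many components]\label{ex:large}
    Let $H$ have two minimal elements $c_1,c_2$, each below two maximal elements $o,z$.
    It embeds in the $3 \times 3$ grid.
    Let $M$ take the value $K = \FF_{p^m}$ everywhere, regarded as an $m$-dimensional space over $\FF_p$.
    Let $M_{c_2 \le z}$ be multiplication by a generator $\zeta$ of $K^\times$, and let the other three maps be identities.
    By Maschke's theorem, $K$ is a summand of $\FF_p[K^\times]$ as a representation of $K^\times$, so $M \in \add(\repH(H))$.

    Suppose that $M$ is a summand of $\FF_p[X]$, and let $s$ be the section given by Lemma~\ref{lem:counit}(1).
    Its four components agree and commute with $\zeta$.
    So the union of the supports of the vectors $s_z(v)$ is stable under $\zeta$.
    This union contains a non-zero element of $K$, and hence all of $K^\times$.
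    It is contained in $r(X_z)$, so $|X_z| \ge p^m - 1$.
\end{example}

\end{document}
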